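# Optimal Classically Augmented Zero-Noise Extrapolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classically augmented zero-noise extrapolation lowers the sampling variance by simulating some extrapolation nodes classically. Its exponential gain has so far been shown only for the Richardson coefficients, without the simulation bias. We determine the gain at fixed total error, for Pauli noise and random computational-basis inputs. We give an explicit estimator and node spacing whose error is, up to a polynomial factor, the smallest obtainable from amplified-noise measurements and the simulator's output. Suppose that Pauli paths decay at rates up to $\Omega$, that those below $\kappa$ are simulated, and that the noise can be amplified by $\Omega/\kappa$. At moderate accuracy the optimal number of shots is then $\exp[(2+o(1))\,\Omega E(\kappa/\Omega)]$, where $E$ is the complete elliptic integral of the second kind. This is exponentially less than any purely quantum extrapolation needs. We also show that no simulator whose accuracy improves with noise can lower the exponent below $2\Omega$ unless it makes the quantum device unnecessary.

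## I. Introduction

Quantum error mitigation removes noise-induced bias at the price of additional shots, whose number grows exponentially with the total noise in the worst case [2,3]. Zero-noise extrapolation (ZNE) does this by measuring at amplified noise levels and extrapolating to zero [4]. Node spacings and error bounds for Richardson extrapolation are studied in Refs. [5,6]. Suchsland et al. [7] recently recast extrapolation as filtering the decay rates of Pauli paths.

Noise also makes Pauli propagation accurate [8], and several methods use this to move work to a classical computer. Majumder et al. [9] subtract the simulated paths from the measured signal and mitigate the remainder. Eddins et al. [10] compute noise-canceling observables.

The closest work is Scheiber's classically augmented ZNE (CA-ZNE) [1], which replaces the high-noise Richardson nodes by simulated values. For linear spacing and a fixed number of quantum nodes, Scheiber proves that the variance ratio falls exponentially with the extrapolation order. As that paper points out, the same weights amplify the simulation bias, so this is not yet a saving at fixed accuracy. It leaves the optimal spacing and a certifiable cutoff rule open.

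Here we optimize the weights, nodes and cutoff together, with every source of bias included. Several tools are borrowed. Subtracting the simulated part is the idea of Ref. [9]. Interpolation by Blaschke products is classical [11], and energy-minimizing nodes for it appear in Refs. [12,13]. Weighted potential theory was applied to the extrapolation of entire functions in Ref. [14].

Section II fixes the setting and Sec. III constructs the estimator. Section IV gives its optimality and cost. Section V asks when the quantum device is needed, and Sec. VI concludes. Proofs are in the appendices. All results are analytical.

### A. Main Contributions

1. We solve the spacing problem of Ref. [1] up to a polynomial factor, for general simulation errors and any shot budget (Theorem 1). The estimator has an error bound that can be computed before sampling. The matching lower bound covers adaptive and nonlinear protocols.
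2. For truncated Pauli propagation we find the optimal tradeoff between shots and error explicitly (Theorem 2). It gives an exponential reduction at equal mean-squared error, measured against the best purely quantum extrapolation, with the best possible rate.
3. We find the limit of classical augmentation (Theorem 3). Whenever the shots are of substantial use, the sampling overhead is at least $e^{2\Omega}$, up to a polynomial factor.

## II. Zero-noise extrapolation

We work in the setting of the bias analysis of Ref. [1]. A circuit on $M$ qubits alternates unitaries with $d$ layers of Pauli–Lindblad noise [15]. At amplification $x$, layer $t$ multiplies a Pauli string $P$ by $e^{-x\omega_t(P)}$, where $\omega_t(P)\ge0$. For local depolarizing noise of rate $\nu$, $\omega_t(P)$ is $\nu$ times the weight of $P$. The device can run at any $x\in[1,B]$, where $B\ge2$.

The observable $O$ has operator norm at most one. The input is a uniformly random computational basis state $|b\rangle$. We write $g_b(x)$ for the noisy expectation value and $\|g(x)\|=(\mathbb E_b|g_b(x)|^2)^{1/2}$. Grouping Pauli paths by their total rate $\omega=\sum_t\omega_t(P_t)$, as in Ref. [7], gives a finite sum

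$$g(x)=\sum_{0\le\omega\le\Omega}a_\omega e^{-\omega x}.\tag{1}$$

Here $\Omega$ is a known upper bound on the path rates. For depolarizing noise one may take $\nu$ times the number of noise locations in the light cone of $O$.

Richardson extrapolation estimates $g(0)$ by $\sum_{j=1}^n\gamma_jg(x_j)$ with $\gamma_j=\prod_{i\ne j}x_i/(x_i-x_j)$. Its sampling overhead is $(\sum_j|\gamma_j|)^2$. CA-ZNE measures only the first $c$ nodes. For equal single-shot variances, this multiplies the variance by [1]

$$\Big(\sum_{j\le c}|\gamma_j|\Big/\sum_{j\le n}|\gamma_j|\Big)^2,\tag{2}$$

which is $O(n^{2c}4^{-n})$ for $x_j=j$ and fixed $c$.

## III. Optimal classical augmentation

### A. Classical simulation via Pauli propagation

Fix $0\le\kappa<\Omega$. *Layerwise truncation* discards, at each noise layer, the strings with $\omega_t(P)\ge\kappa$. *Path truncation* discards the paths of total rate at least $\kappa$. For depolarizing noise, a weight threshold $l$ corresponds to $\kappa=\nu(l+1)$. Neither rule depends on $x$, so the output $g^{\rm cl}(x)$ costs the same at every $x$, including $x=0$.

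**Lemma 1.** *For all complex $z$, the residual $r=g-g^{\rm cl}$ satisfies*

$$\|r(z)\|\le A\,e^{H(z)},\qquad H(z)=\max\{-\kappa\operatorname{Re}z,\,-\Omega\operatorname{Re}z\}.\tag{3}$$

*One may take $A=2$ for layerwise truncation and $A=1+\sqrt{l+1}$ for path truncation under depolarizing noise. Without simulation, Eq. (3) holds with $g^{\rm cl}=0$, $\kappa=0$ and $A=1$.*

At real noise levels, this replaces the factor $\sqrt{d+1}$ in the layerwise truncation bound of Ref. [8], used in Ref. [1], by $2$.

We also allow a second simulator of any kind. It returns $\tilde g(x)$ for $x\in[1,B]$ with $\|\tilde g(x)-g(x)\|\le\delta(x)$. We assume that $0<\delta\le1$ and that $\ln\delta$ is Lipschitz. The choice $\delta\equiv1$ means that there is no such simulator.

A *protocol* knows $\Omega,\kappa,A,B,\delta$ and the input $b$. It may evaluate $g^{\rm cl}$ and $\tilde g$ freely. It takes $N$ single-shot measurements of $O$ at adaptively chosen $x\in[1,B]$ and outputs any function of the data. Let $\varepsilon_*(N)$ be the smallest root-mean-square error (RMSE), over inputs and shots, that a protocol can guarantee for all circuits and simulators obeying these bounds.

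The accuracy available at noise level $x$ is

$$\tau(x)=\min\{\delta(x),N^{-1/2}\}.\tag{4}$$

Let $T\ge1$ be an upper bound on $\tfrac12\ln N$, on $|\ln\delta|$ and on the Lipschitz constant of $\ln\delta$. Put

$$Q=A+B+T+\Omega+(\Omega-\kappa)^{-1}\ge6.\tag{5}$$

Throughout, $C$ denotes absolute constants. We write $X\lesssim Y$ for $X\le Q^CY$, and $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$. This is the meaning of "up to a polynomial factor." Note that $Q$ need only grow logarithmically with $N$.

### B. Estimator and bounds on the bias

For a parameter $h>0$, introduce the variable $w$ by

$$z=w-\frac{h^2}{w},\qquad w(x)=\frac{x+\sqrt{x^2+4h^2}}2.\tag{6}$$

This maps $\operatorname{Re}w>0$ conformally onto the $z$-plane slit along $\{iy:|y|\ge2h\}$. Zero noise corresponds to $w=h$. For nodes $S=\{x_1<\dots<x_n\}\subset[1,B]$ and $w_j=w(x_j)$, define

$$\beta_S(w)=e^{-\kappa w+\Omega h^2/w}\prod_{j=1}^n\frac{w_j-w}{w_j+w}.\tag{7}$$

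Let $\beta_j$ be the same function with the $j$th factor omitted. From now on the weights are

$$\gamma_j=\frac{4h}{x_j}\,\frac{\Delta_S}{\beta_j(w_j)},\qquad \Delta_S=\beta_S(h)=\exp\Big[(\Omega-\kappa)h-\sum_j\operatorname{arsinh}\frac{2h}{x_j}\Big].\tag{8}$$

As $h\to\infty$ they tend to the Richardson weights multiplied by $e^{(\kappa+\Omega)x_j/2}$. The estimator is

$$\hat f=g^{\rm cl}(0)+\sum_j\gamma_j\big[\hat O_j-g^{\rm cl}(x_j)\big].\tag{9}$$

If $\delta(x_j)\le N^{-1/2}$, we set $\hat O_j=\tilde g(x_j)$. The other nodes are measured.

**Lemma 2.** *Every entire function $r$ obeying Eq. (3) satisfies*

$$\Big\|r(0)-\sum_j\gamma_jr(x_j)\Big\|\le A\Delta_S.\tag{10}$$

Let $\Lambda$ be the sum of $|\gamma_j|$ over the measured nodes. Each shot picks such a node with probability $|\gamma_j|/\Lambda$ and records $\Lambda\operatorname{sgn}\gamma_j$ times the outcome. The average is an unbiased estimate of the measured part of $\sum_j\gamma_jg(x_j)$, with variance at most $\Lambda^2/N$. By the triangle inequality,

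$$\operatorname{RMSE}(\hat f)\le A\Delta_S+\sum_j|\gamma_j|\,\tau(x_j).\tag{11}$$

This bound includes the extrapolation bias, the simulation bias and the shot noise. It involves no unknown derivative of $g$.

### C. Node spacing

We call $S$ *balanced* if

$$|\beta_S(w(x))|\le2\tau(x)\ \text{ for all }x\in[1,B],\qquad |\beta_j(w_j)|\ge\tau(x_j)\ \text{ for all }j.\tag{12}$$

To find such a set, start from $S=\emptyset$. Repeatedly insert a point that violates the first condition, or delete a node that violates the second. Appendix A shows that this stops within $B(\Omega h+T+1)^2$ steps, and that every balanced set satisfies

$$n\le1+\tfrac12B(\Omega h+T),\qquad \operatorname{RMSE}(\hat f)\le(A+4hn)\,\Delta_S.\tag{13}$$

The remaining parameter $h$ is chosen by minimizing this bound.

### D. Caveats

As in Ref. [1], the noise model is taken to be exact and the guarantees are averages over inputs. The classical budget enters only through $\kappa$, $A$ and $\delta$, and the cost of truncated propagation generally grows exponentially with $l$.

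The lower bounds apply to protocols that see the circuit only through the data of Sec. III A. They do not cover individually resolved noise insertions, as used in probabilistic error cancellation (PEC) and in Ref. [7], or modified observables [10]. We have not optimized the polynomial factors.

## IV. Results

### A. Optimality

**Theorem 1.** *For every $N\ge0$ there is an $h\in[Q^{-1},Q^4]$ such that every balanced set satisfies*

$$\varepsilon_*(N)\le(A+4hn)\,\Delta_S\lesssim\varepsilon_*(N).\tag{14}$$

No other spacing, cutoff, shot allocation or fitting model can therefore improve on this guarantee by more than a polynomial factor. The lower bound already holds for circuits of size $Q^C$ with one layer of uniform depolarizing noise.

### B. The tradeoff for Pauli propagation

Now let truncated propagation be the only simulator, so that $\delta\equiv1$. For $0\le q<1$ put $h=q/(1-q^2)$ and

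$$k=\max\Big\{\frac\kappa\Omega,\frac{w(1)}{w(B)}\Big\},\qquad\varphi(t)=\frac{\Omega-\kappa kt^2}{\sqrt{(1-t^2)(1-k^2t^2)}}.\tag{15}$$

Define

$$I(\xi)=\frac1{1-q^2}\int_0^\xi\Big(1+\frac{q^2}{t^2}\Big)\big[\varphi(t)-\Omega\big]dt,\qquad s(q)=\Omega+I(1),\qquad L(q)=I(q).\tag{16}$$

**Theorem 2.** *For $0<q<1$ and $N=\lceil e^{2s(q)}\rceil$,*

$$\varepsilon_*(N)\asymp e^{-L(q)}.\tag{17}$$

*The upper bound is attained by every balanced set for this $h$. It suffices to choose and balance the nodes on $[1,x_c]$, where $x_c=(k^{-1}-kq^2)/(1-q^2)\le B$.*

The function $s$ is continuous and unbounded, so the theorem covers every budget above $e^{2s(0)}$. Let $K(k)$ and $E(k)$ be the complete elliptic integrals of modulus $k$. When $B$ is large enough that $k=\kappa/\Omega$,

$$s(q)=\Omega\Big[E(k)+\frac{q^2}{1-q^2}(1-k^2)K(k)\Big].\tag{18}$$

### C. Scaling

**Corollary.** *Fix $B$ and $\kappa/\Omega$, and let $\delta\equiv1$. Let $\Omega\to\infty$ and $\varepsilon\to0$ with $\ln(A/\varepsilon)=o(\Omega)$. The least number of shots that guarantees RMSE $\varepsilon$ is $\exp[(2+o(1))s_0]$, where*

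$$s_0=\begin{cases}\Omega\,E(\kappa/\Omega),&\kappa\ge\Omega/B,\\[2pt] \Omega K(1/B)-\kappa B\,[K(1/B)-E(1/B)],&\kappa\le\Omega/B.\end{cases}\tag{19}$$

Purely quantum extrapolation is the case $\kappa=0$. At equal total error, the ratio of the optimal shot counts with and without simulation is therefore

$$R=\exp\big\{-2\,[\Omega K(1/B)-s_0]+o(\Omega)\big\}.\tag{20}$$

Since $K>\pi/2>E$ for nonzero modulus, $R$ is exponentially small for every fixed $\kappa/\Omega>0$. The rate is small when $\kappa\ll\Omega$.

As an example, take depolarizing noise with $\Omega=\nu Md$, $B=3$ and $\kappa=\Omega/2$. PEC has overhead $\exp(4\sum\lambda)$, where the sum runs over all Lindblad rates [15], and here $\sum\lambda=3\Omega/4$.

| Method | Leading term of $\ln N$ |
|---|---|
| Best purely quantum extrapolation | $2K(1/3)\,\Omega\approx3.23\,\Omega$ |
| Standard PEC (unbiased on every input) | $3\,\Omega$ |
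| Eq. (9) with balanced nodes | $2E(1/2)\,\Omega\approx2.93\,\Omega$ |

Two comparisons with Ref. [1] follow. First, its crossover rule measures up to the noise level where truncation error and shot noise are equal. With the bound (3), accuracy $N^{-1/2}$ and large $B$, that level is asymptotically $(\Omega/\kappa)E(\kappa/\Omega)$. By Theorem 2, measurements can stop earlier, at $x_c\to\Omega/\kappa$.

Second, the fixed-cutoff regime behind Eq. (2) does not survive a worst-case bias constraint. Let $x_j=j$ and $\Omega-\kappa\ge2$, and take the classical nodes from truncated propagation. Appendix F shows that a guaranteed bias of at most $1/2$ forces $c\ge\frac12e^{(\Omega-\kappa)/2}$ and an overhead of at least $(2^c-1)^2$. This is doubly exponential in $\Omega-\kappa$, whereas Eq. (19) gives a single exponential.

## V. Discussion

Reference [1] asks what the quantum device contributes once many nodes can be simulated. A sufficiently accurate simulator allows extrapolation with no shots at all, with error $\varepsilon_*(0)$. One might expect the overhead to fall gradually to one as the simulator improves. The next result rules this out.

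**Theorem 3.** *If $\delta$ is nonincreasing, then for every $N\ge1$,*

$$\varepsilon_*(N)\gtrsim\min\big\{\varepsilon_*(0),\ e^{\Omega}N^{-1/2}\big\}.\tag{21}$$

Up to polynomial factors, there are thus two possibilities for a target error $\varepsilon$. Either the classical data already reach it, or $e^{2\Omega}/\varepsilon^2$ shots are necessary. The latter is the cost of resolving the most strongly damped path at the native noise level. The exponent cannot be raised, since $E(\kappa/\Omega)\to1$ as $\kappa/\Omega\to1$.

Exponential sampling bounds are known for mitigation without a simulator [3], and Ref. [8] shows that efficient mitigation on most inputs implies classical simulability. Theorem 3 addresses the intermediate case, in which a simulator is available but not sufficient.

## VI. Conclusion & Outlook

Classical augmentation reduces the cost of ZNE exponentially even after its bias is counted. Rational weights on balanced nodes attain the best possible reduction. For Pauli propagation the exponent of the shot count falls from $2\Omega K(1/B)$ towards $2\Omega$ as more paths are simulated.

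Our cutoff and error bound use the a priori quantities $\Omega$, $\kappa$, $A$ and $\delta$. The data-driven cutoff rule sought in Ref. [1] remains open. It would be most useful when the relevant path rates lie well below $\Omega$, as in the circuits considered in Ref. [7]. The corresponding tradeoff for discrete noise insertions is another natural question.

## References

[1] T. Scheiber, *Classically Augmented Zero-Noise Extrapolation*, arXiv:2607.25746.

[2] Z. Cai et al., Rev. Mod. Phys. **95**, 045005 (2023).

[3] K. Tsubouchi, T. Sagawa and N. Yoshioka, Phys. Rev. Lett. **131**, 210601 (2023); R. Takagi, H. Tajima and M. Gu, ibid., 210602.

[4] K. Temme, S. Bravyi and J. M. Gambetta, Phys. Rev. Lett. **119**, 180509 (2017); Y. Li and S. C. Benjamin, Phys. Rev. X **7**, 021050 (2017).

[5] M. Krebsbach, B. Trauzettel and A. Calzona, Phys. Rev. A **106**, 062436 (2022).

[6] P. Mohammadipour and X. Li, *Direct Analysis of Zero-Noise Extrapolation*, arXiv:2502.20673.

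[7] P. Suchsland et al., *Quantum error mitigation from information dynamics*, arXiv:2609.31934.

[8] T. Schuster, C. Yin, X. Gao and N. Y. Yao, *A polynomial-time classical algorithm for noisy quantum circuits*, arXiv:2407.12768.

[9] S. Majumder et al., *Quantum Enhanced Pauli Propagation*, arXiv:2603.14485.

[10] A. Eddins et al., *Computing noise-canceling observables via Pauli propagation*, arXiv:2606.20441.

[11] K. Yu. Osipenko, *Optimal Recovery of Analytic Functions* (Nova Science, 2000).

[12] D. D. Trong and T. T. Truong, *Nearly-optimal estimates for the stability problem in Hardy spaces*, arXiv:0812.0075.

[13] K. Tanaka and M. Sugihara, *Design of accurate formulas for approximating functions in weighted Hardy spaces by discrete energy minimization*, arXiv:1801.04363.

[14] D. Batenkov, L. Demanet and H. N. Mhaskar, *Stable soft extrapolation of entire functions*, arXiv:1806.09749.

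[15] E. van den Berg, Z. K. Minev, A. Kandala and K. Temme, Nat. Phys. **19**, 1116 (2023).

[16] R. Jozsa and A. Miyake, Proc. R. Soc. A **464**, 3089 (2008).

[17] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Ch. 2.

[18] T. Ohsawa, Publ. RIMS Kyoto Univ. **24**, 265 (1988).

## Appendix A: Bounds on the bias

*Proof of Lemma 1.* For imaginary $z$, each noise layer multiplies Pauli strings by phases and so preserves the normalized Frobenius norm. The unitaries also preserve this norm, and discarding strings cannot increase it. The root mean square of the diagonal entries of an operator is at most this norm. Hence $\|g(iy)\|\le1$, and $\|g^{\rm cl}(iy)\|\le1$ for layerwise truncation.

For path truncation, Parseval's identity over the period $2\pi/\nu$ gives $\sum_\omega\|a_\omega\|^2\le1$. Since $g^{\rm cl}$ has at most $l+1$ terms, $\|g^{\rm cl}(iy)\|\le\sqrt{l+1}$.

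In each case $\|r(iy)\|\le A$, and $r$ is a finite sum of exponentials with rates in $[\kappa,\Omega]$. So $e^{\kappa z}r(z)$ is bounded in the right half-plane and $e^{\Omega z}r(z)$ in the left. By the Phragmén–Lindelöf principle, both are bounded there by $A$. ∎

*Proof of Lemma 2.* For $\operatorname{Re}w\ge0$ we have $H(z(w))\le-\kappa\operatorname{Re}w+\Omega h^2\operatorname{Re}(1/w)$. Therefore

$$\|r(z(w))\|\le A\,|\beta_\emptyset(w)|.\tag{A1}$$

In this half-plane, $F(w)=r(z(w))/\beta_S(w)$ is bounded near $0$ and $\infty$. Its norm on the imaginary axis is at most $A$. Integrate $2hF(w)/(h^2-w^2)$ around the half-plane. Using $\beta_S'(w_j)=-\beta_j(w_j)/(2w_j)$ and $w_j^2-h^2=w_jx_j$, the residue theorem gives

$$\frac{r(0)}{\Delta_S}-\sum_j\frac{4h\,r(x_j)}{x_j\,\beta_j(w_j)}=\frac1\pi\int_{-\infty}^\infty\frac{h\,F(iy)}{h^2+y^2}\,dy.$$

The right side has norm at most $A$. ∎

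*Balanced sets.* Define

$$\Phi_h(S)=\prod_j\frac{\beta_\emptyset(w_j)}{\tau(x_j)}\prod_{i<j}\frac{|w_i-w_j|}{w_i+w_j},\qquad\Phi_h(\emptyset)=1.$$

Inserting $x$ multiplies $\Phi_h$ by $|\beta_S(w(x))|/\tau(x)$. So each insertion in Sec. III C more than doubles $\Phi_h$, and each deletion increases it.

We have $\beta_\emptyset(w_j)\le e^{\Omega h}$. Since $w(B)/w(1)\le B$, each pair factor is at most $(B-1)/(B+1)\le e^{-2/B}$. Thus

$$\ln\Phi_h(S)\le n(\Omega h+T)-\frac{n(n-1)}B\le\frac B4(\Omega h+T+1)^2.\tag{A2}$$

There are no more deletions than insertions, which gives the stated number of steps.

The second condition in Eq. (12) gives $e^{-T}\le e^{\Omega h-2(n-1)/B}$ and $|\gamma_j|\tau(x_j)\le4h\Delta_S$. Together with Eq. (11), these prove Eq. (13).

We record two more facts. Applying Lemma 2 to $r(z)=e^{-\kappa z}$ gives $1\le\Delta_S+\sum_j|\gamma_j|$. For balanced $S$ it follows that

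$$\Delta_S\ge e^{-T}/(1+4hn).\tag{A3}$$

Next, the proof of Lemma 2 uses only Eq. (A1) and analyticity in $w$. If $S$ and $S'$ are balanced for the same $h$, we may apply it to the function $\beta_S$ with nodes $S'$ and $A=1$. This gives

$$\Delta_S\le(1+8h|S'|)\,\Delta_{S'}.\tag{A4}$$

## Appendix B: Lower bounds

The argument has three steps. An exponential sum that is small on $[1,B]$ gives two circuits that are hard to distinguish. A suitable subharmonic function gives such a sum. A distribution of nodes gives such a subharmonic function.

**Lemma 3.** *Let $\nu=\Omega/M$ and $f(x)=\sum_{j=1}^Ma_je^{-\nu jx}$, where the $a_j$ are real and vanish for $\nu j<\kappa$. If $\sum_j|a_j|\le1$ and $|f|\le\tau/4$ on $[1,B]$, then $\varepsilon_*(N)\ge|f(0)|/\sqrt2$.*

*Proof.* Consider the strings $P_j=X_1\cdots X_{j-1}Z_j$ for $j\le M$, together with $P_{M+1}=X_1\cdots X_{M-1}Y_M$ and $P_{M+2}=X_1\cdots X_M$. They anticommute pairwise. Each gate $e^{\theta P_jP_{j+1}}$ acts on at most two qubits and rotates one coordinate plane of their real span, as in matchgate circuits [16]. So $M+1$ such gates can rotate $P_1$ to any unit vector in this span.

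For $j\le M$, put $v_j=\pm\operatorname{sgn}(a_j)\sqrt{|a_j|}$ and $v_j'=\sqrt{|a_j|}$. Complete these to unit vectors by $v_{M+1}=v'_{M+2}=(1-\sum_j|a_j|)^{1/2}$ and $v_{M+2}=v'_{M+1}=0$.

Take $O=P_1$. In the Heisenberg picture, rotate $P_1$ to $\sum_jv_jP_j$, apply one layer of depolarizing noise, and apply a rotation that takes $\sum_jv_j'P_j$ to $P_1$. The resulting coefficient of $P_1$ is $\pm f(x)$, and all other $P_j$ have zero diagonal. We obtain two circuits with

$$g_b(x)=\pm(-1)^{b_1}f(x).$$

Every string at the noise layer has rate at least $\kappa$. Both truncations therefore return $g^{\rm cl}=0$, and Eq. (3) holds with $A=1$. The answer $\tilde g=0$ is admissible because $|f|\le\delta$. Thus the classical data are the same for both circuits.

We now use the two-point method [17]. One shot has relative entropy $f\ln\frac{1+f}{1-f}\le4f^2\le1/(4N)$ between the two circuits. By the chain rule, the full adaptive records have relative entropy at most $1/4$. By Pinsker's inequality, their total variation distance is below $1/2$. For any output, the two squared errors sum to at least $2f(0)^2$. One of the circuits therefore has mean-squared error at least $f(0)^2/2$. ∎

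**Lemma 4.** *Let $\tau:[1,B]\to(0,1]$, with $|\ln\tau|$ and the Lipschitz constant of $\ln\tau$ at most $T$. Let $u$ be subharmonic on $\mathbb C$, with $u(0)>-\infty$, $u\le H$ everywhere and $u\le\ln\tau$ on $[1,B]$. For $0<\eta\le1/2$ put $\alpha=\eta(\Omega-\kappa)/6$. Then there is a real function $a$, supported in $[\kappa+\alpha,\Omega-\alpha]$, such that $f(x)=\int a(\omega)e^{-\omega x}d\omega$ satisfies*

$$f(0)\ge e^{u(0)},\qquad\|a\|_1\le C(\Omega/\alpha)^3,\qquad|f|\lesssim\tau^{1-\eta}\ \text{ on }[1,B].\tag{B1}$$

*If $\tau$ is given by Eq. (4), then*

$$\varepsilon_*(N)\gtrsim e^{u(0)}.\tag{B2}$$

*Proof.* We use the one-variable case of Ohsawa's form of the Ohsawa–Takegoshi theorem [18]. If $\phi$ is subharmonic on $\mathbb C$ and $\phi(0)>-\infty$, there is an entire function $F$ with $F(0)=1$ and

$$\int_{\mathbb C}|F|^2e^{-\phi}(1+|\zeta|^2)^{-2}\,d^2\zeta\le Ce^{-\phi(0)}.$$

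Put $\tilde u=(1-\eta)u-(\eta\kappa+\alpha)\operatorname{Re}z$. Then $\tilde u\le\tilde H$, where $\tilde H$ is defined like $H$ with the rates $\kappa+\alpha$ and $\Omega-5\alpha$. Apply the theorem to $2\tilde u$ in the variable $\zeta=\Omega z$, and multiply by $e^{\tilde u(0)}$. This gives an entire function $f_0$ with $f_0(0)=e^{\tilde u(0)}\ge e^{u(0)}$. The mean-value inequality on a disc of radius $\varrho\le1/\Omega$ gives

$$|f_0(z)|\le\frac{C(1+\Omega^2|z|^2)}{\Omega\varrho}\exp\Big(\sup_{|z'-z|\le\varrho}\tilde u(z')\Big).\tag{B3}$$

*Spectrum.* Taking $\varrho=1/\Omega$ yields $|f_0|\le C(1+\Omega^2|z|^2)e^{\tilde H}$. Set

$$f(z)=f_0(z)\Big(\frac{1-e^{-\alpha z}}{\alpha z}\Big)^4.$$

The last factor has modulus at most $\max\{1,e^{-4\alpha\operatorname{Re}z}\}$, and $\int|f(iy)|\,dy\le C\Omega^2/\alpha^3$. By the Paley–Wiener theorem, $f$ is the Laplace transform of a function $a$ supported in $[\kappa+\alpha,\Omega-\alpha]$, with $|a|\le C\Omega^2/\alpha^3$. This gives the bound on $\|a\|_1$.

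*Size on $[1,B]$.* Fix $x\in[1,B]$ and an interval $J\subset[1,B]$ of length $1/T$ that contains $x$. Then $u\le1+\ln\tau(x)$ on $J$. Let $G$ be the Green function of $\mathbb C\setminus J$ with pole at infinity. The ellipse $\{G\le1\}$ lies in the right half-plane, where $u\le0$. The maximum principle gives

$$u\le1+(1-G)\ln\tau(x)$$

inside the ellipse, and the inequality is trivial in the rest of that half-plane.

Near $J$ we have $G(z)\le C\sqrt{T\operatorname{dist}(z,J)}$. Hence $u\le\ln\tau(x)+C$ within distance $Q^{-3}$ of $x$. Equation (B3) with $\varrho=Q^{-3}$ now gives $|f(x)|\lesssim\tau(x)^{1-\eta}$. Replacing $a$ by its real part completes the proof of Eq. (B1).

*Discretization.* For Eq. (B2), take $\eta=1/(2T)$, so that $\|a\|_1\lesssim1$ and $|f|\lesssim\tau$. Put $p=\lceil T\rceil$. Let $M$ be the least integer with $\nu=\Omega/M\le\min\{\alpha/(2p),1/(2B)\}$. Then $M\lesssim1$.

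For each $\omega$, replace $e^{-\omega x}$ by its Lagrange interpolant in $\omega$ at the $p$ nearest points of $\nu\mathbb Z$ on each side. These points lie in $(\kappa,\Omega)$. The interpolation weights sum to one, and each has modulus at most $(p!)^2/[(p-1)!\,p!]=p$. For $x\in[1,B]$ the interpolation error is at most $(\nu B)^{2p}\le e^{-T}\le\tau(x)$.

The resulting exponential sum has the same value at zero, has $\sum_j|a_j|\le2p^2\|a\|_1$, and is $\lesssim\tau$ on $[1,B]$. After division by $Q^C$, Lemma 3 applies. ∎

**Lemma 5.** *Let $\mu$ be a finite positive measure on $[w(1),w(B)]$, and let $\tilde\kappa\ge\kappa$ satisfy*

$$\tilde\kappa+\int\frac{2t}{t^2+h^2}\,d\mu(t)=\Omega.\tag{B4}$$

*Define*

$$V(w)=\operatorname{Re}\Big(\tilde\kappa w-\frac{\Omega h^2}w\Big)+\int\ln\Big|\frac{t+w}{t-w}\Big|\,d\mu(t).\tag{B5}$$

*Then $u(z)=-V(w(z))$, extended by zero to the slits, is subharmonic on $\mathbb C$ and satisfies $u\le H$.*

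*Proof.* For $\operatorname{Re}w>0$,

$$\ln\Big|\frac{t+w}{t-w}\Big|=\operatorname{artanh}\frac{2t\operatorname{Re}w}{t^2+|w|^2}\ge\frac{2t\operatorname{Re}w}{t^2+h^2}\,\min\Big\{1,\frac{h^2}{|w|^2}\Big\}.$$

With Eq. (B4), this gives $V\ge\Omega\operatorname{Re}z$ for $|w|\le h$ and $V\ge\tilde\kappa\operatorname{Re}z$ for $|w|\ge h$. These regions correspond to $\operatorname{Re}z\le0$ and $\operatorname{Re}z\ge0$. Hence $u\le H$.

Off the slits, $u$ is subharmonic by Eq. (B5). It is continuous across them because $V(iy)=0$. The two sides of a point of the upper slit correspond to $w=iy$ and $w=ih^2/y$ with $y>h$. There $|dz/dw|$ equals $(y^2-h^2)/y^2$ and $(y^2-h^2)/h^2$, respectively. The derivative of $V$ with respect to $\operatorname{Re}w$ at $iy$ is

$$D(y)=\tilde\kappa-\frac{\Omega h^2}{y^2}+\int\frac{2t}{t^2+y^2}\,d\mu(t).$$

The Laplacian of $u$ on the slit has a line density equal to the sum of the two normal derivatives pointing away from it. By Eq. (B4), this density is

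$$-\frac{y^2D(y)+h^2D(h^2/y)}{y^2-h^2}=\int\frac{2t^3(y^4-h^4)\,d\mu(t)}{(t^2+y^2)(t^2y^2+h^4)(t^2+h^2)}\ge0.$$

The lower slit follows by symmetry. The two tips are removable because $u$ is continuous there. ∎

## Appendix C: Optimality of balanced nodes

*Proof of Theorem 1.* The first inequality is Eq. (13). For the second, we find an $h$ at which balanced sets satisfy Eq. (B4). Put

$$m(S)=\sum_j\frac{2w_j}{w_j^2+h^2}=\sum_j\frac2{\sqrt{x_j^2+4h^2}}\le\frac nh.$$

For $h\in[Q^{-1},Q^4]$, Eq. (A2) uniformly bounds the size of the sets with $\Phi_h\ge1$. By continuity, global maximizers of $\Phi_h$ exist, and the pairs $(h,S)$ with $S$ a maximizer form a compact set. A maximizer cannot be improved by an insertion or a deletion. It is therefore balanced and even satisfies $|\beta_S(w(x))|\le\tau(x)$.

At $h=Q^4$, Eq. (13) gives $n\le Q^6$, and $\operatorname{arsinh}(2h/x_j)\ge\operatorname{arsinh}2>1.4$. By Eqs. (8) and (A3),

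$$1.4\,n\le(\Omega-\kappa)h+Q+11\ln Q\le1.4\,(\Omega-\kappa)h,$$

where the last step uses $(\Omega-\kappa)h\ge Q^3$ and $Q\ge6$. So every maximizer at $h=Q^4$ has $m(S)\le\Omega-\kappa$. There are now two cases.

*Case 1: some maximizer $S$ at $h=Q^{-1}$ has $m(S)\le\Omega-\kappa$.* Take this $h$, and set $S'=S$, $\theta=1$ and $\tilde\kappa=\Omega-m(S)$.

*Case 2: there is no such maximizer.* Consider the set of $h$ admitting a maximizer with $m\ge\Omega-\kappa$, and the set of $h$ admitting one with $m\le\Omega-\kappa$. Both are closed and nonempty, and they cover the interval, so they intersect. At a common point there are maximizers $S,S'$ and $\theta\in[0,1]$ with $\theta m(S)+(1-\theta)m(S')=\Omega-\kappa$. Set $\tilde\kappa=\kappa$.

In both cases, let $\mu$ place mass $\theta$ at each $w_j$ of $S$ and mass $1-\theta$ at each $w_j$ of $S'$. Then Eq. (B4) holds, and the function of Lemma 5 is

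$$u=\theta\ln|\beta_S|+(1-\theta)\ln|\beta_{S'}|-(\tilde\kappa-\kappa)\operatorname{Re}w.\tag{C1}$$

It satisfies $u\le\ln\tau$ on $[1,B]$. Since $(\tilde\kappa-\kappa)h\le1$, Eq. (B2) gives

$$\varepsilon_*(N)\gtrsim e^{u(0)}\ge e^{-1}\min\{\Delta_S,\Delta_{S'}\}.\tag{C2}$$

By Eqs. (13) and (A4), all balanced sets for this $h$ have $A+4hn\lesssim1$ and the same $\Delta$ up to a polynomial factor. ∎

## Appendix D: The optimal node distribution

*Proof of Theorem 2.* Put $w_*=w(1)=1/(1-q^2)$ and $\xi=w/w_*$, so that $w=h$ corresponds to $\xi=q$. Continue $\varphi$ to the plane cut along $\pm[1,1/k]$. It is even, with $\varphi(0)=\Omega$ and $\varphi(\infty)=\kappa$.

Let $\psi(\xi)=(1+q^2/\xi^2)\varphi(\xi)$. The function $\psi-\kappa-\Omega q^2/\xi^2$ is analytic off the cuts and vanishes at infinity. Cauchy's formula gives

$$\psi(\xi)=\kappa+\frac{\Omega q^2}{\xi^2}+\int_1^{1/k}\frac{2t\,\sigma(t)}{t^2-\xi^2}\,dt,\qquad\sigma(t)=\frac{(1+q^2/t^2)(\Omega-\kappa kt^2)}{\pi\sqrt{(t^2-1)(1-k^2t^2)}}.\tag{D1}$$

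The density $\sigma$ is nonnegative because $k\ge\kappa/\Omega$.

Let $d\mu(t)=\sigma(t/w_*)\,dt$ and $\tilde\kappa=\kappa$. The support of $\mu$ is $[w(1),w(x_c)]\subset[w(1),w(B)]$. By Eq. (D1), the potential $V$ is locally the real part of an analytic function with derivative $\psi(w/w_*)$. The identity $\psi(iq)=0$ is exactly Eq. (B4).

The function $V-\Omega\operatorname{Re}z$ vanishes at $w=0$. Integrating along the real axis gives $V=\Omega z+I(\xi)$ for $0<\xi\le1$. In particular,

$$V(h)=L(q),\qquad V(w_*)=s(q).$$

The potential is continuous for $\operatorname{Re}w>0$, since $\sigma$ has at most inverse-square-root singularities. On the cut $\psi$ is imaginary, so $V=s(q)$ on the support of $\mu$. If $x_c<B$, then $k=\kappa/\Omega$ and $\varphi(\xi)=\Omega\sqrt{(k^2\xi^2-1)/(\xi^2-1)}>0$ beyond the cut. Hence $V(w(x))\ge s(q)$ on all of $[1,B]$.

*Lower bound.* We have $\tau\ge e^{-s(q)}/2$. By Lemma 5, Eq. (B2) applies to $-V-\ln2$ and gives $\varepsilon_*(N)\gtrsim e^{-L(q)}$.

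*Upper bound.* Let $S$ be balanced on $[1,x_c]$ or on $[1,B]$. In $\ln|\beta_S|+V$ the exponential prefactor cancels. This function is subharmonic in the half-plane off the support of $\mu$, and it tends to zero on the imaginary axis and at infinity. On the support it is at most $\ln2$, by Eq. (12). The maximum principle at $w=h$ gives

$$\Delta_S\le2e^{-L(q)}.$$

It remains to bound $h$. The inequalities $\sqrt{(1-t^2)(1-k^2t^2)}\le1-\frac12(1+k^2)t^2$ and $k\le\frac12(1+k^2)$ give

$$\varphi(t)-\Omega\ge\tfrac12(\Omega-\kappa)t^2\qquad(0\le t<1).$$

So $T\ge s(q)\ge(\Omega-\kappa)w_*/6$. This shows both that $s$ is unbounded and that $h\le w_*\lesssim1$. Equation (13) now gives $\operatorname{RMSE}(\hat f)\lesssim e^{-L(q)}$. ∎

To derive Eq. (18), let $k=\kappa/\Omega$ and $Y=\sqrt{(1-t^2)(1-k^2t^2)}$. Then $\int_0^1\varphi\,dt=\Omega E$, and

$$\frac{\varphi-\Omega}{\Omega t^2}=\frac d{dt}\frac{1-Y}t+\frac{k^2(t^2-1)}Y.$$

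The right side integrates over $[0,1]$ to $1+(1-k^2)K-E$. Substituting into Eq. (16) gives Eq. (18).

*Proof of the Corollary.* At $q=0$ we have $k=\max\{\kappa/\Omega,1/B\}$ and

$$s(0)=\int_0^1\varphi\,dt=\Omega K(k)-\frac\kappa k\,[K(k)-E(k)]=s_0.$$

For fixed $B$ and $\kappa/\Omega$, the ratios $s(q)/\Omega$ and $L(q)/\Omega$ are continuous functions of $q$ alone. Also $L(0)=0$, and $L(q)>0$ for $q>0$. For $N=e^{O(\Omega)}$ we may take $Q^C=e^{o(\Omega)}$.

For any fixed $q>0$, Theorem 2 shows that $\lceil e^{2s(q)}\rceil$ shots give error $e^{-L(q)+o(\Omega)}$, which is eventually below $\varepsilon$. Letting $q\to0$ proves the upper bound.

For the lower bound, fix a small $\eta>0$. Choose $q>0$ so small that $L(q)\le1$ and $s(q)\ge s_0-1$. Apply Eq. (B1) to $u=-V$ with $\tau\equiv e^{1-s_0}$. This gives $f(0)\ge1/e$ and $|f|\le e^{-(1-\eta)s_0+o(\Omega)}$ on $[1,B]$, with $\|a\|_1$ bounded independently of $\Omega$.

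Round the rates to a sufficiently fine grid. This preserves $f(0)$, does not increase $\|a\|_1$, and changes $f$ on $[1,B]$ arbitrarily little. After division by a constant, Lemma 3 applies for all $N\le e^{2(1-2\eta)s_0}$ once $\Omega$ is large. For these $N$, the error is bounded below by a positive constant independent of $\Omega$, and so eventually exceeds $\varepsilon$. Letting $\eta\to0$ completes the proof. ∎

## Appendix E: The limit of classical augmentation

*Proof of Theorem 3.* Run the construction of Appendix C with no shots, so that $\tau=\delta$. By Eq. (13) and the second inequality in Eq. (C2), the function (C1) satisfies $e^{u(0)}\gtrsim\varepsilon_*(0)$. We show that on $[1,B]$ it lies below $u(0)$ by almost $\Omega$.

For a node set $S$, put $D_S=m(S)-(\Omega-\kappa)$, and let $\ell=w(1)-h\in(0,1]$. For real $w$ between $h$ and the first node,

$$-\frac d{dw}\ln\beta_S=\kappa+\frac{\Omega h^2}{w^2}+\sum_j\frac{2w_j}{w_j^2-w^2}\ge\max\Big\{0,\ \Omega\frac{dz}{dw}+D_S\Big\}.$$

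Integrating gives

$$\beta_S(w(x))\le\Delta_S\,e^{-\Omega-D_S\ell}\qquad(1\le x\le x_1).\tag{E1}$$

If $S$ is empty, this holds on all of $[1,B]$.

Now let $S$ be a nonempty maximizer and let $x\ge x_1$. Since $\delta$ is nonincreasing,

$$|\beta_S(w(x))|\le\delta(x)\le\delta(x_1)\le\beta_1(w_1).$$

Apply Eq. (E1) to $S\setminus\{x_1\}$. Deleting $x_1$ multiplies $\Delta_S$ by at most $1+4h$ and lowers $D_S$ by at most $2$. With $\Gamma=e^2(1+4h)\lesssim1$, every maximizer therefore satisfies

$$|\beta_S(w(x))|\le\Gamma\,\Delta_S\,e^{-\Omega-D_S\ell}\qquad\text{on }[1,B].$$

Insert this bound for $S$ and $S'$ into Eq. (C1). Using $\theta D_S+(1-\theta)D_{S'}=\kappa-\tilde\kappa$ and $w(x)\ge h+\ell$, we obtain

$$u(x)\le u(0)-\Omega+\ln\Gamma\qquad\text{on }[1,B].$$

Add to $u$ the constant $\min\{0,\ \Omega-u(0)-\ln(\Gamma\sqrt N)\}$. The result is subharmonic and at most $H$. On $[1,B]$ it is at most $\ln\min\{\delta,N^{-1/2}\}$. Equation (B2) then gives Eq. (21). ∎

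## Appendix F: Linear spacing at fixed bias

Take one qubit with $O=Z$ and one depolarizing layer of rate $\omega\in[\kappa,\Omega]$. Then $g_b(x)=(-1)^be^{-\omega x}$, and truncated propagation returns zero.

For $x_j=j$ the Richardson weights are $(-1)^{j-1}\binom nj$ [1]. The bias of CA-ZNE with $c$ quantum nodes therefore has modulus $|p(e^{-\omega})|$, where

$$p(y)=\sum_{j=0}^c\binom nj(-y)^j.$$

Suppose that $|p|\le1/2$ on $[e^{-\Omega},e^{-\kappa}]$, and put $\zeta=e^{-(\Omega-\kappa)/2}\le1/e$. Since $p(0)=1$, the extremal growth property of the Chebyshev polynomial $T_c$ gives

$$2\le T_c\Big(\frac{1+\zeta^2}{1-\zeta^2}\Big)=\cosh(2c\operatorname{artanh}\zeta).$$

Using $\operatorname{arcosh}2>1.3$ and $\operatorname{artanh}\zeta\le\zeta/(1-\zeta^2)<1.2\,\zeta$, we get $c\ge1/(2\zeta)$. Since $n\ge c$, the sampling overhead is

$$\Big[\sum_{j=1}^c\binom nj\Big]^2\ge(2^c-1)^2.\qquad∎$$
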